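# Beyond the extended double cover: a sharp product theorem and smaller homomorphism bounds for signed graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Foucaud, Naserasr and Xu proved that the extended double cover turns a homomorphism bound of negative girth $g$ for signed $K_4$-minor-free graphs into one of negative girth $g+1$. They also constructed bounds of order $\lfloor g^2/2\rfloor$. We strengthen both results and extend them to all signed graphs with no odd $K_4$. The extended double cover is the case $k=1$ of a product with a negative $k$-cycle, and we prove that this product gives a bound if and only if $k\le g+3$. Using arrangements of great circles, we construct bounds of order $\lceil g^2/3\rceil$. We also improve the leading constant in the lower bound, and show that the extended double cover theorem holds for treewidth 3 and fails for treewidth 4.

## 1. Introduction

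### Definitions

Signed graphs are finite and may have loops and parallel edges. We write $|B|$ for the number of vertices of $B$, and $C_{-k}$ for the negative cycle of length $k\ge1$.

For $g\ge1$, a signed graph is **$g$-wide** if every positive cycle has even length, and every negative cycle has length at least $g$ and of the same parity as $g$. The same then holds for closed walks. For odd $g$ these are, up to switching, the all-negative graphs of odd girth at least $g$.

A **$(\mathcal C,g)$-bound** is a $g$-wide signed graph to which every $g$-wide member of the class $\mathcal C$ has a homomorphism. In the language of [8], it is a $\mathcal C$-complete signed graph of negative girth $g$. We use the following classes.

- $\mathcal T_j$ consists of the signed graphs of treewidth at most $j$.
- $\mathcal{SP}=\mathcal T_2$ consists of the signed $K_4$-minor-free graphs.
- $\mathcal O$ consists of the signed graphs containing no **odd $K_4$**, that is, no subdivision of $K_4$ whose four subdivided triangles are all negative.

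These classes are *minor-closed*: they are closed under switching, deletion, and contraction of positive edges. The class $\mathcal O$ contains $\mathcal{SP}$, has unbounded treewidth, and contains nonplanar graphs.

The **cover** $\widetilde G$ of a signed graph $G$ has vertex set $V(G)\times\{\pm1\}$. It has edges $(u,\varepsilon)(v,\sigma\varepsilon)$ for each edge $uv$ of sign $\sigma$, with multiplicities ignored. Changing $\varepsilon$ is a fixed-point-free involution $x\mapsto\bar x$. Conversely, every graph with such an automorphism is the cover of a signed graph.

Homomorphisms $G\to B$ correspond to graph homomorphisms $\widetilde G\to\widetilde B$ commuting with the involutions. The signed graph $G$ is $g$-wide exactly when $\widetilde G$ is bipartite and every $x$–$\bar x$ walk has length at least $g$ and of the parity of $g$. We then also call $\widetilde G$ $g$-wide.

The cover of $C_{-k}$ is $C_{2k}$, where $C_2=K_2$. The cover of the signed projective cube $\mathrm{SPC}(g-1)$ is the hypercube $Q_g$. In both cases the involution is the antipodal map.

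Define $B\star H$ to be the signed graph whose cover is the Cartesian product $\widetilde B\,\square\,\widetilde H$, with involution $(x,y)\mapsto(\bar x,\bar y)$. It has $2|B||H|$ vertices. If $B$ is $g$-wide and $H$ is $k$-wide, then $B\star H$ is $(g+k)$-wide. Both constructions of [8], the extended double cover and the augmented cylindrical grid, are special cases:
$$\mathrm{EDC}(B)=B\star C_{-1},\qquad (\mathrm{AC}(2a,b),J)=C_{-a}\star C_{-b}.$$

### Previous results

Foucaud, Naserasr and Xu [8] proved that if $B$ is an $(\mathcal{SP},g)$-bound, then $\mathrm{EDC}(B)$ is an $(\mathcal{SP},g+1)$-bound. They conjectured the same for planar graphs; see also [7].

They also proved that $C_{-\lfloor g/2\rfloor}\star C_{-\lceil g/2\rceil}$ is an $(\mathcal{SP},g)$-bound. Its order $\lfloor g^2/2\rfloor$ improved on Beaudou, Foucaud and Naserasr [1, 2]. For $g=2k+1$, He, Naserasr and Sun proved the lower bound $\binom{k+2}2\sim g^2/8$ (see [1]). To my knowledge these are the best general estimates. The optimal orders for $g=2,\dots,7$ are $2,3,6,8,12,15$ (see [8]).

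For $\mathcal O$, Catlin's theorem [5] gives the triangle as a bound when $g=3$. Gerards [9] showed that an odd cycle suffices if a second configuration is also excluded. I know of no earlier bound of polynomial order for all of $\mathcal O$.

### New results

**Theorem A.** *Let $\mathcal C$ be a minor-closed class with $\mathcal{SP}\subseteq\mathcal C\subseteq\mathcal O$.*

1. *If $B$ is a $(\mathcal C,g)$-bound, then $B\star C_{-k}$ is a $(\mathcal C,g+k)$-bound if and only if $k\le g+3$.*
2. *$C_{-a}\star C_{-b}$ is a $(\mathcal C,a+b)$-bound if and only if $|a-b|\le3$.*

The main theorem of [8] is the case $\mathcal C=\mathcal{SP}$, $k=1$ of part 1. Iterating that theorem raises the girth by $k$ at the cost of a factor $2^k$ in the order. Here the factor is $2k$.

**Theorem B.**

1. *For every $g\ge2$ there is an $(\mathcal O,g)$-bound, and hence an $(\mathcal{SP},g)$-bound, with $\lceil g^2/3\rceil$ vertices.*
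2. *Every $(\mathcal{SP},g)$-bound has at least $cg^2-O(g)$ vertices, where $c=(9-4\sqrt3)/16>0.129$.*

Part 1 improves on $\lfloor g^2/2\rfloor$ for every $g\ge3$, and is optimal for $g=2,3,4,6$.

**Theorem C.**

1. *If $B$ is a $(\mathcal T_3,g)$-bound and $H$ is a $(\mathcal T_3,k)$-bound, then $B\star H$ is a $(\mathcal T_3,g+k)$-bound. In particular, $\mathrm{EDC}(B)$ is a $(\mathcal T_3,g+1)$-bound.*
2. *The minimum order of a $(\mathcal T_3,g)$-bound is exactly $2^{g-1}$.*
3. *If $g\ge2$ and $B$ is $g$-wide, then $\mathrm{EDC}(B)$ is not a $(\mathcal T_4,g+1)$-bound.*

Part 1 follows quickly from known ideas, credited below. The lower bound in part 2 uses only planar graphs of treewidth at most 3, so it strengthens the lower bound on the order of planar bounds due to Naserasr, Sen and Sun [13]. The planar conjecture of [8] and the exact constant in Theorem B are not settled here.

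The only nonstandard result used without proof is Gerards' orientation theorem, stated in Section 3.

## 2. Preliminaries

A triple of integers $(p,q,r)$ is **admissible** (for $g$) if it satisfies the triangle inequalities and $p+q+r$ is even and at most $2g$. Replacing two entries $q,r$ by $g-q,g-r$ preserves admissibility.

Put $R(m,n)=\{0,\dots,m\}\times\{0,\dots,n\}$. For $0\le p\le g$, the triple $(p,q,r)$ is admissible exactly when
$$(s,t)=\Big(\frac{p+q-r}2,\ \frac{q+r-p}2\Big)\in R(p,g-p).\tag{1}$$
When $p=d(x,y)$, $q=d(x,z)$ and $r=d(y,z)$ are graph distances, we call $(s,t)$ the **position** of $z$ relative to $(x,y)$. Note that $q=s+t$, and that positions add in Cartesian products.

A pair $xy$ of vertices of a $g$-wide cover, possibly with $x=y$, is **tight** if $d(x,y)+d(y,\bar x)=g$. Three pairwise tight vertices have admissible distances, because the cover is bipartite and
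$$d(x,y)\le d(x,\bar z)+d(\bar z,y)=2g-d(x,z)-d(y,z).$$

A **weighted** signed graph has nonnegative integer edge lengths, and wideness refers to these lengths. A **digon of value $p$**, where $0\le p\le g$, consists of a positive edge of length $p$ and a parallel negative edge of length $g-p$. By inspection of its cycles, a triangle of digons is $g$-wide exactly when its three values are admissible.

A **map** from a weighted signed graph to a cover is a function $f$ on vertices with the following property. For each edge $uv$ of length $\ell$, there is a walk of length $\ell$ from $f(u)$ to $f(v)$ if the edge is positive, and from $f(u)$ to $\overline{f(v)}$ if it is negative. For unit lengths, this is a homomorphism of signed graphs. A map to a $g$-wide cover sends the ends of a digon of value $p$ to a tight pair at distance $p$.

Lemmas 1–3 are versions of the weighted-graph method of [1, 2, 8].

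**Lemma 1.** *Between any two distinct vertices $a,b$ of a $g$-wide weighted signed graph, one can add a digon so that the graph remains $g$-wide.*

*Proof.* Temporarily add a negative loop of length $g$ at $a$, and a bridge $ab$ if $a,b$ lie in different components. The graph is still $g$-wide.

Let $\alpha$ and $\beta$ be the least lengths of a positive and a negative $a$–$b$ walk. All positive $a$–$b$ walks have the parity of $\alpha$, and all negative ones have the parity of $\beta$. Also $\alpha+\beta\ge g$ and $\alpha+\beta\equiv g\pmod 2$.

Let $p$ be the largest integer with $p\le\min(\alpha,g)$ and $p\equiv\alpha\pmod2$. Then $p\ge0$ and $p\ge g-\beta$. Add a digon of value $p$. All new cycles have the right parity, and the negative ones have length at least $\min(g,\ p+\beta,\ g-p+\alpha)=g$. ∎

A **$g$-pattern** is a chordal graph $T$ with weights $w:E(T)\to\{0,\dots,g\}$ that are admissible on each triangle. A **realization** in a $g$-wide cover is a function on $V(T)$ sending each edge $uv$ to a tight pair at distance $w(uv)$.

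**Lemma 2.** *If $j\ge2$ and $B$ is a $(\mathcal T_j,g)$-bound, then every $g$-pattern of treewidth at most $j$ has a realization in $\widetilde B$.*

*Proof.* Replace each edge $e$ by a digon of value $w(e)$. We check the wideness condition for each cycle $C$ by induction on its number of edges. It holds for cycles with two or three edges. A longer cycle has a chord in $T$, whose ends split it into two paths.

If $C$ is positive, close each path to a positive cycle with the same edge of the chord's digon. Both cycles are even, so $C$ is even. If $C$ is negative, close each path to a negative cycle. This uses each edge of the digon once, so the two cycles have total length $\ell(C)+g$. Hence $\ell(C)\ge g$ and $\ell(C)\equiv g\pmod2$.

Now subdivide the edges of positive length into unit edges, preserving signs. The edges of length zero contain no negative cycle, so we can switch them to positive and contract them. The result is a $g$-wide member of $\mathcal T_j$. Its homomorphism to $B$ gives the realization. ∎

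**Lemma 3.** *If $B$ is an $(\mathcal{SP},g)$-bound, there is a nonempty set $\mathcal E$ of tight unordered pairs of $\widetilde B$ such that:*

- *(i) if $xy\in\mathcal E$, then $x\bar y\in\mathcal E$;*
- *(ii) if $xy\in\mathcal E$ and $(d(x,y),q,r)$ is admissible, then some $z$ has $xz,yz\in\mathcal E$, $d(x,z)=q$ and $d(y,z)=r$.*

*Proof.* Let $\mathcal E_0$ consist of all tight pairs. Let $\mathcal E_{i+1}$ consist of the pairs in $\mathcal E_i$ for which every requirement in (ii) can be met with $xz,yz\in\mathcal E_i$. By induction each $\mathcal E_i$ satisfies (i), since $(g-p,q,r)$ is admissible exactly when $(p,q,g-r)$ is.

Let $T_0$ be one edge of weight 1. Form $T_{n+1}$ from $T_n$ by adding, for each ordered edge $uv$ and each admissible $(w(uv),q,r)$, a new vertex joined to $u,v$ with weights $q,r$. By Lemma 2, $T_n$ has a realization. By induction on $i\le n$, it sends the edges of $T_{n-i}$ into $\mathcal E_i$. So every $\mathcal E_n$ is nonempty, and the decreasing sequence stabilizes at the required set. ∎

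The next lemma adapts the idea of contracting a signature, which is known for the extended double cover in the planar setting (cf. [7]).

**Lemma 4.** *Let $\mathcal C$ be minor-closed, let $A$ be $g$-wide, and let $H$ be $k$-wide. If $A\star H$ is a $(\mathcal C,g+k)$-bound, then so is $B\star H$ for every $(\mathcal C,g)$-bound $B$.*

*Proof.* Let $G\in\mathcal C$ be $(g+k)$-wide, and take a homomorphism $(\varphi,\psi):\widetilde G\to\widetilde A\,\square\,\widetilde H$ commuting with the involutions. Along each edge exactly one of $\varphi,\psi$ changes. Let $F$ consist of the edges of $G$ along whose lifts $\varphi$ is constant.

Since $\varphi(\bar x)\ne\varphi(x)$, the set $F$ contains no negative cycle. Switch so that $F$ is positive. Then $G/F\in\mathcal C$, and $\varphi$ induces a homomorphism $G/F\to A$. So $G/F$ is $g$-wide and has a homomorphism to $B$.

Pull this back to a function $\varphi':V(\widetilde G)\to V(\widetilde B)$. It commutes with the involutions, is constant along the lifts of $F$, and sends all other edges to edges. Thus $(\varphi',\psi)$ gives a homomorphism $G\to B\star H$. ∎

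## 3. Signed graphs with no odd $K_4$

Call a $g$-wide cover **extendable** if all its pairs are tight and, relative to every pair at distance $p$, every position in $R(p,g-p)$ occurs.

**Proposition 5.** *If $\widetilde B$ is extendable, then $B$ is an $(\mathcal O,g)$-bound.*

A **ring**, also called an odd $K_3^2$, is built as follows, with indices modulo 3. Start with a cycle made of consecutive paths $A_1,P_1,A_2,P_2,A_3,P_3$. Here $A_i$ has distinct ends $a_i,b_i$, while $P_i$ runs from $b_i$ to $a_{i+1}$ and may be a single vertex. For each $i$, add an $a_i$–$b_i$ path $A_i'$, with new edges and new internal vertices, such that the cycle $N_i=A_i\cup A_i'$ is negative.

**Orientation theorem** (Gerards [11]). *Suppose that a graph, with all edges regarded as negative, contains neither an odd $K_4$ nor a ring. Then it has an orientation in which, on every cycle, the numbers of forward and backward edges differ by at most one.*

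The following is a weighted signed form of Gerards' homomorphism theorem [9].

**Lemma 6.** *A loopless $g$-wide weighted signed graph with no odd $K_4$ and no ring has a map to $C_{2g}$.*

*Proof.* Replace positive edges by paths with two edges and negative edges by paths with three edges, and apply the orientation theorem. For an original edge $e$, traversed in a given direction, let $c(e)$ be the number of forward edges minus the number of backward edges on its path. Then $c(e)$ is odd exactly when $e$ is negative. Hence $c$ sums to $0$ on positive cycles and to $\pm1$ on negative cycles.

Give each directed edge the cost $\ell(e)+g\,c(e)$. By wideness, every closed walk has even nonnegative cost. Let $\pi(v)$ be the least cost of a walk to $v$ from a fixed root of its component. For $e$ directed from $u$ to $v$, the integer $\pi(v)-\pi(u)-g\,c(e)$ has absolute value at most $\ell(e)$ and has the parity of $\ell(e)$. So $\pi$ modulo $2g$ is the required map. ∎

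The next lemma is in the spirit of the decomposition theory in [10]. We prove it directly.

**Lemma 7.** *Suppose that a loopless $G\in\mathcal O$ contains a ring. Then $G$ is the union of subgraphs $G_1,G_2,G_3$ such that $V(G_i)\cap V(G_{i+1})=\{b_i\}$ for three distinct vertices $b_1,b_2,b_3$, and each $G_i$ contains $b_{i-1}$–$b_i$ paths of both signs.*

*Proof.* Choose a ring $Z$ with as few edges in $P_1\cup P_2\cup P_3$ as possible. Let $S$ be a path with distinct ends $u,v$ in $Z$, and with no edge or internal vertex in $Z$. We claim that $u,v$ lie in a common $N_i$ or a common $P_i$. Suppose not. Up to symmetry there are two cases.

*Case 1: $u\in P_3$, $v\in P_1$ and $(u,v)\ne(a_1,b_1)$.* The two $u$–$v$ paths in $P_3\cup N_1\cup P_1$ have opposite signs, so one forms a negative cycle with $S$. Using this cycle in place of $N_1$ contradicts the choice of $Z$.

*Case 2: $u$ is internal to $A_1$, and $v\in D-b_1$, where $D=P_1\cup N_2\cup P_2$.* Let $M$ be the $u$–$b_1$ subpath of $A_1$.

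There is a $v$–$b_1$ path $W$ in $D$ such that the cycle $S\cup W\cup M$ is negative. Indeed, if $v\notin P_1$, then $D$ contains $v$–$b_1$ paths of both signs. If $v\in P_1$, take $W\subseteq P_1$. Were the cycle positive, replacing $M$ in $N_1$ by $S\cup W$ would give a ring with a shorter $P_1$.

Since $D-b_1$ is connected, it contains a path from $a_3$ to a vertex $z\in W$ that meets $W$ only in $z$. Extend this path through $A_3$ or $A_3'$, and then $P_3$, to a $z$–$a_1$ path $W'$. Now $N_1\cup S\cup W\cup W'$ is a subdivision of $K_4$ with branch vertices $a_1,b_1,u,z$.

Its triangles $a_1b_1u$ and $ub_1z$ are negative. Choose between $A_3$ and $A_3'$ to make $a_1b_1z$ negative. The product of the four triangle signs is positive, so the fourth is negative too. This odd $K_4$ is a contradiction, and the claim follows.

Put $Z_i=P_{i-1}\cup N_i$. It contains $b_{i-1}$–$b_i$ paths of both signs. By the claim, an edge with both ends in $Z$ has both ends in one $Z_i$.

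Likewise, any two neighbours of a component $K$ of $G-V(Z)$ lie in a common $Z_i$. So all neighbours of $K$ lie in one $Z_i$, unless they are exactly $b_1,b_2,b_3$. In that case there is a subdivided claw with interior in $K$ and leaves $b_1,b_2,b_3$. Paths of suitable signs in $Z_1,Z_2,Z_3$ complete it to an odd $K_4$, which is impossible.

Assigning each remaining edge and component to an appropriate $Z_i$ gives the $G_i$. ∎

*Proof of Proposition 5.* Put $X=\widetilde B$. A $g$-wide signed graph can have a loop only if $g=1$ and the loop is negative. Such loops impose no condition, since then $d(x,\bar x)=1$ for every $x\in X$. So it suffices to prove the following statement, by induction on $|G|$.

> Every loopless $g$-wide weighted $G\in\mathcal O$ has a map $f$ to $X$. If one digon $uv$ of value $p$ and vertices $x,y\in X$ at distance $p$ are specified, we can require $f(u)=x$ and $f(v)=y$.

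Suppose first that $G$ has no ring. Take a map $\pi$ to $C_{2g}$ by Lemma 6. If a digon is specified, rotate and reflect so that $\pi(u)=0$ and $\pi(v)=p$. Otherwise choose $x,y$ arbitrarily. By tightness, $X$ has a path of length $g$ from $x$ through $y$ to $\bar x$. This path and its image under the involution define a homomorphism $C_{2g}\to X$ commuting with the involutions. Compose it with $\pi$.

Now suppose that $G$ has a ring, and apply Lemma 7. By Lemma 1, add digons $D_i$ between $b_{i-1}$ and $b_i$ for $i=1,2,3$, keeping the whole graph $g$-wide. Their three values are admissible.

Each $G_i+D_i$ has fewer vertices than $G$. It also lies in $\mathcal O$: an odd $K_4$ uses at most one edge of $D_i$, and that edge could be replaced by a path of the same sign through the other two parts of $G$.

We may assume that the specified digon, if any, lies in $G_1$. Map $G_1+D_1$ by induction. Then $d(f(b_3),f(b_1))$ is the value of $D_1$. By extendability, choose $f(b_2)$ at the distances prescribed by $D_2$ and $D_3$. Finally, map $G_2+D_2$ and $G_3+D_3$ by induction, with these digons specified. The three maps agree on common vertices. ∎

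## 4. Proof of Theorem A

### Sufficiency

All pairs in $Q_g$ and in $C_{2k}$ are tight, and hence so are all pairs in their products. Relative to a pair at distance $u$ in $Q_g$, every position in $R(u,g-u)$ occurs. Relative to a pair at distance $v$ in $C_{2k}$, the positions that occur are exactly the boundary points of $R(v,k-v)$.

Fix $(s,t)\in R(u+v,\ g+k-u-v)$. The real rectangles
$$\Omega_1=[0,u]\times[0,g-u],\qquad \Omega_2=(s,t)-[0,v]\times[0,k-v]$$
intersect. If their boundaries meet, they meet at a lattice point. Otherwise one lies in the interior of the other, and its width and height are each smaller by at least 2. Their semiperimeters are $g$ and $k$.

If $k\le g+3$, then $\Omega_1$ is not in the interior of $\Omega_2$. So some lattice point of $\partial\Omega_2$ lies in $\Omega_1$. Since positions add, $(s,t)$ occurs in $Q_g\,\square\,C_{2k}$, and this cover is extendable. By Proposition 5, $\mathrm{SPC}(g-1)\star C_{-k}$ is a $(\mathcal C,g+k)$-bound. By Lemma 4, so is $B\star C_{-k}$.

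If $|g-k|\le3$, the two boundaries must meet. So $C_{2g}\,\square\,C_{2k}$ is extendable, which gives sufficiency in part 2.

### Necessity

Let $B$ be any $g$-wide signed graph, and suppose that $\Delta=k-g\ge4$. We show that $B\star C_{-k}$ is not an $(\mathcal{SP},g+k)$-bound. This proves necessity in both parts.

Suppose it is, and take $\mathcal E$ from Lemma 3. A pair in $\mathcal E$ has **type** $(u,v)$ if its projections to $\widetilde B$ and $C_{2k}$ are at distances $u$ and $v$. Both projections are tight. So, for a vertex $z$ supplied by (ii), the position is a sum $(s_1,t_1)+(s_2,t_2)$ with
$$(s_1,t_1)\in R(u,g-u),\qquad (s_2,t_2)\text{ on the boundary of }R(v,k-v).\tag{2}$$

First, no type satisfies $2\le v-u\le\Delta-2$. For such a type, request the position $(u+1,\ g-u+1)$. Then
$$1\le s_2\le u+1\le v-1,\qquad 1\le t_2\le g-u+1\le k-v-1,$$
contrary to (2).

Thus each type is either *low*, with $v-u\le1$, or *high*, with $v-u\ge\Delta-1\ge3$. By (i), the set of types is invariant under $(u,v)\mapsto(g-u,k-v)$, which exchanges low and high types. Choose a low type $(U,v)$ with $U$ maximum. Every high type then has first coordinate at least $g-U$.

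For a pair $xy$ of type $(U,v)$, request the position $(0,t)$ with $t=2(g-U)+2$. This is allowed because $g+k-U-v\ge2(g-U)+3$. We get $s_1=s_2=0$, so $xz$ has type $(t_1,t_2)$ with $t_1\le g-U$ and $t_1+t_2=t$.

Hence $t_2-t_1\ge2$, and this type is high. This forces $t_1=g-U$. But then $t_2-t_1=2<\Delta-1$, a contradiction. ∎

## 5. Proof of Theorem B

### The construction

Take $g\ge2$ distinct great circles on the 2-sphere. Let $X$ be the graph of their regions, two regions being adjacent when they share an arc. Give $X$ the antipodal involution.

The distance between two regions is the number of circles separating them, as one sees by following a generic shortest arc between them. So $X$ is an isometric subgraph of $Q_g$ closed under the antipodal map. In particular, $X$ is $g$-wide and all its pairs are tight.

**Proposition 8.** *If no four of the circles have a common point, then $X$ is extendable.*

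*Proof.* Fix regions $x,y$ at distance $p$. Let $\Phi(z)=(s,t)$ be the position of $z$. Among the circles separating $z$ from $x$, exactly $s$ separate $x$ from $y$, and $t$ do not. Therefore $\Phi$ sends adjacent regions to adjacent points of the square lattice.

Follow shortest paths from $x$ to $y$, then to $\bar x$, then to $\bar y$, and back to $x$. The image of this closed walk $W$ goes once around the boundary of $R(p,g-p)$. So all boundary positions occur.

Suppose that an interior lattice point $o$ does not occur. The image of every closed walk in $X$ is then a lattice polygon avoiding $o$, so it has a winding number about $o$. This defines an additive function on the integer cycle space of $X$, with value $\pm1$ on $W$.

The graph $X$ is the plane dual of the arrangement, so its integer cycle space is generated by its face boundaries. These have length 4 or 6, because two or three circles pass through each crossing. However, a lattice polygon with nonzero winding number about $o$ meets all four axis-parallel open rays from $o$. Its width and height are at least 2, so its length is at least 8.

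Thus every face boundary has winding number zero, a contradiction. ∎

To make the number of regions small, we want many triple points. We use the dual of the classical orchard-planting configuration on a cubic curve, due to Sylvester and to Burr, Grünbaum and Sloane [4].

For $j=0,\dots,g-1$, take the great circle perpendicular to
$$(\cos\theta_j,\ \sin\theta_j,\ \sin3\theta_j),\qquad\theta_j=\pi j/g.$$
The first two coordinates show that these circles are distinct. Put $\omega_j=e^{2i\theta_j}$. Multiplying the equation of the $j$th circle by $2ie^{3i\theta_j}$ shows that a point $(\xi,\eta,\zeta)$ of the sphere lies on it exactly when $\omega_j$ is a root of the nonzero polynomial
$$\zeta\omega^3+\lambda\omega^2-\bar\lambda\omega-\zeta,\qquad\lambda=\eta+i\xi.\tag{3}$$
So no four circles meet. If three meet, their numbers $\omega_j$ have product 1.

Conversely, three complex numbers of modulus 1 with product 1 and sum $\mu$ are the roots of $\omega^3-\mu\omega^2+\bar\mu\omega-1$. This has the form (3) up to a real factor. Hence three circles meet exactly when their indices sum to $0$ modulo $g$.

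Let $n_2$ and $n_3$ count the antipodal pairs of double and triple points, and put $e=\gcd(3,g)$. Counting pairs of circles, and counting zero-sum triples by inclusion–exclusion, gives
$$n_2+3n_3=\binom g2,\qquad n_3=\frac{g^2-3g+2e}{6}.$$
The arrangement has $2n_2+2n_3$ vertices and $4n_2+6n_3$ arcs. By Euler's formula, the signed graph with cover $X$ has
$$\frac{|X|}2=1+n_2+2n_3=1+\binom g2-n_3=\frac{g^2+3-e}{3}=\Big\lceil\frac{g^2}3\Big\rceil$$
vertices. Propositions 8 and 5 now give part 1. ∎

### The lower bound

Let $B$ be an $(\mathcal{SP},g)$-bound with $g$ large. Put $X=\widetilde B$ and take $\mathcal E$ from Lemma 3.

By Lemma 1, add digons between all pairs of vertices of $B$, keeping it $g$-wide. Let $\rho$ be the distance in the cover of this weighted graph. It is a pseudometric on $V(X)$, invariant under the involution, with
$$\rho\le d,\qquad\rho(x,z)+\rho(x,\bar z)=g\quad\text{for all }x,z.$$
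In particular, $\rho=d$ on tight pairs.

Fix a vertex $x$ in a pair of $\mathcal E$, and put $S_q=\{z:\rho(x,z)=q\}$. Property (ii), applied to the triples $(p,0,p)$ and then $(0,q,q)$, gives a pair $xy_q\in\mathcal E$ at each distance $0\le q\le g$. Applying it to $(q,q,2j)$ for $0\le j\le\min(q,g-q)$ gives $|S_q|>\min(q,g-q)$.

Choose an integer $1\le a<g/2$. Put $b=g-2a$ and $L=S_0\cup\dots\cup S_a$. The sets $L$ and $\bar L$ are disjoint, and the number $m$ of remaining vertices satisfies
$$m\ge m_0:=\sum_{a<q<g-a}\min(q,g-q)=\frac{g^2}4-a^2+O(g).\tag{4}$$

Let $y=y_a$. By (ii), there is $y'$ with $xy',yy'\in\mathcal E$ at distances $a$ and $2a$. For $z\in S_q$ define
$$s(z)=\frac{a+q-\rho(y,z)}2,\quad s'(z)=\frac{a+q-\rho(y',z)}2,\quad t(z)=\frac{\rho(y,z)+\rho(y',z)-2a}2.$$
These numbers are nonnegative and sum to $q$.

If $q\le a$, then (ii) and (1), applied to $xy$ and to $xy'$, show that each of $s,s'$ takes all the values $0,\dots,q$ on $S_q$. Hence $q|S_q|\ge q(q+1)+\sum_{z\in S_q}t(z)$. Since $t=0$ on $S_0$, we obtain
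$$|L|\ge\frac{a^2}2+\frac1a\sum_{z\in L}t(z).\tag{5}$$

Next, $t(\bar z)=b-t(z)$. By (ii) and (1) for $yy'$, the function $t$ takes each value $0,\dots,b$ at least $2a$ times. For an integer $0\le\tau\le\min(a,b/2)$, put $h(z)=\min(t(z),\,b-t(z),\,\tau)$. Then $h(z)=h(\bar z)\ge0$, and
$$2a\,\tau(b-\tau)\le\sum_{z\in X}h(z)\le2\sum_{z\in L}t(z)+\tau m.\tag{6}$$

Combining (4), (5) and (6),
$$2|B|=2|L|+m\ge a^2+2\tau(b-\tau)+(1-\tau/a)\,m_0.$$
Take $a=g/\sqrt{12}+O(1)$ and $\tau=(2-\sqrt3)g/4+O(1)$. The right side becomes
$$\frac{g^2}4+(2-\sqrt3)g\tau-2\tau^2+O(g)=\frac{9-4\sqrt3}{8}\,g^2+O(g).$$
This proves part 2. ∎

## 6. Proof of Theorem C

The following lemma is known. See Chen and Naserasr [6] for odd girth; it also follows from Ohsugi's arguments for cut polytopes ([14], see [12]). We include a short proof using the standard decomposition of a four-point metric into cuts [3].

**Lemma 9.** *$\mathrm{SPC}(g-1)$ is a $(\mathcal T_3,g)$-bound.*

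*Proof.* Let $G\in\mathcal T_3$ be $g$-wide. As before, we may ignore loops. After adding isolated vertices if necessary, the underlying simple graph of $G$ spans a 3-tree $T$. By Lemma 1, add a digon along each edge of $T$. The values $w$ form a $g$-pattern. Wideness forces $w=1$ on positive edges of $G$ and $w=g-1$ on negative edges. So it suffices to realize this pattern in $Q_g$.

Consider a clique $\{1,2,3,4\}$. Let $h_i$ be half the perimeter of the triangle avoiding $i$, labelled so that $h_4$ is largest. For each $i\le3$, with $\{i,j,l\}=\{1,2,3\}$, use

- $\alpha_i=h_4-h_i$ coordinates separating $i$ from the other three vertices;
- $\beta_i=(w_{4j}+w_{4l}-w_{jl})/2$ coordinates separating $\{i,4\}$ from $\{j,l\}$.

The distance from $i$ to $4$ is $\alpha_i+\beta_j+\beta_l=w_{i4}$. The distance from $i$ to $j$ is $w_{i4}+w_{j4}-2\beta_l=w_{ij}$. Each coordinate splits $\{1,2,3\}$, so we have used $h_4\le g$ coordinates. Make the remaining coordinates constant.

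The pairwise distances of three points of $Q_g$ determine the number of coordinates isolating each point. They therefore determine the triple up to an automorphism. So the realizations of the 4-cliques can be glued along the triangles of $T$. ∎

**Part 1.** Since $Q_{g+k}=Q_g\,\square\,Q_k$, Lemma 9 says that $\mathrm{SPC}(g-1)\star\mathrm{SPC}(k-1)$ is a $(\mathcal T_3,g+k)$-bound. Apply Lemma 4 to each factor in turn. For the extended double cover, take $H=C_{-1}=\mathrm{SPC}(0)$.

**Part 2.** Lemma 9 gives the upper bound. For the lower bound, define $g$-patterns $F_p$ for $0\le p\le g$, each with a root edge $xy$ of weight $p$. The pattern $F_0$ is a single edge. For $p\ge1$, take a $K_4$ on $x,y,x',y'$ with
$$w(xx')=w(yy')=1,\qquad w(x'y)=w(xy')=p-1,\qquad w(xy)=w(x'y')=p.$$
Attach copies of $F_{p-1}$ by their root edges to $x'y$ and to $xy'$. All triangles are admissible, and $F_p$ is chordal, planar and of treewidth at most 3.

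In a realization, denote the images of vertices by the same letters. Put $I(x,y)=\{z:d(x,z)+d(z,y)=d(x,y)\}$. Both $I(x',y)$ and $I(x,y')$ lie in $I(x,y)$.

If $z\in I(x',y)$, then $d(x,z)=d(x',z)+1$. If $z\in I(x,y')$, then $d(x',z)\ge p-d(z,y')=d(x,z)+1$. So these two sets are disjoint, and by induction $|I(x,y)|\ge2^p$. By Lemma 2 with $p=g$, every $(\mathcal T_3,g)$-bound $B$ satisfies $2|B|\ge2^g$.

**Part 3.** Put $n=g+1\ge3$. Colour each vertex of $\widetilde B\,\square\,K_2$ by its second coordinate. The involution changes the colour. Three pairwise tight vertices of one colour project to pairwise tight vertices of $\widetilde B$, so their perimeter is at most $2g<2n$.

Consider the $n$-pattern on $K_5$ with weight $n-1$ on the edges between $\{1,2\}$ and $\{3,4,5\}$, and weight 2 on all other edges. Every triangle except $345$ has perimeter $2n$. In any realization some triangle is monochromatic, so it must be $345$. Vertex 1 then has the other colour.

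Replace each weight $w_{1j}$ by $n-w_{1j}$. This corresponds to applying the involution to the image of vertex 1. We obtain an $n$-pattern $K$ whose edge $13$ has weight 1 and is monochromatic in every realization.

Finally, take the fan on $v_0,\dots,v_n$ with $w(v_iv_{i+1})=1$ and $w(v_0v_i)=i$. Attach a copy of $K$, by its edge $13$, to each edge $v_iv_{i+1}$. This is an $n$-pattern of treewidth 4.

In a realization, $v_0$ and $v_n$ would have the same colour. But they would also form a tight pair at distance $n$, so they would be exchanged by the involution. Hence there is no realization. By Lemma 2, $\mathrm{EDC}(B)$ is not a $(\mathcal T_4,g+1)$-bound. ∎
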